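\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\L{\operatorname{L}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\R{\mathbb R}
\newcommand\hF{\widehat F}
\newcommand\W{\mathcal W}
\newcommand\tW{\widetilde{\mathcal W}}
\newcommand\tA{\widetilde A}
\newcommand\dd{\,\mathrm d}
\newcommand\io{\ \mathrm{i.o.}}
\newcommand\Lcto{\overset{\mathcal L}{\longrightarrow}}

\title[Pareto Record Frontier: Exact Boundaries for the Trailing Point]
{Exact Boundaries and a Gumbel Law for the Trailing Point of the Pareto Record Frontier}
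\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pareto records, frontier, generators, maxima, boundary-crossing probabilities, series tests, Gumbel distribution}
\subjclass[2020]{Primary: 60D05; Secondary: 60F05, 60F15, 60G70}

\begin{document}

\begin{abstract}
Consider i.i.d.\ observations in dimension $d\ge2$ with independent Exponential$(1)$ coordinates. Let $F_n^-$ be the least coordinate-sum on the Pareto record frontier at time~$n$, and let $\hF_n^-$ be the least coordinate-sum of a current record. Fill, Naiman, and Sun proved that $F_n^--(\ln n-\ln\ln\ln n)$ tends to $-\ln(d-1)$ in probability and, for $d\ge3$, is almost surely bounded.

For both processes and every $d\ge2$ we give necessary and sufficient series tests for the crossing of an arbitrary nondecreasing boundary infinitely often, from above and from below. In particular, almost surely
\begin{align*}
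\limsup\,[F_n^--(\ln n-\ln\ln\ln n)]&=-\ln(d-1),\\
\liminf\,[F_n^--(\ln n-\ln\ln\ln n)]&=-\ln d.
\end{align*}
We also prove a Gumbel limit law for $F_n^-$, jointly with a uniform limit for the direction of the trailing point. For both processes the optimal rate of convergence to the Gumbel law is of order $1/\ln\ln n$; for $\hF_n^-$ this improves a recent theorem of Fill.
\end{abstract}

\maketitle

\section{Introduction, background, and main results}\label{S:intro}

{\bf Notation:\ }We write $\L$ for the natural logarithm and $\L_k$ for its $k$th iterate. For $x,y\in\R^d$ we put $x_+:=x_1+\dots+x_d$; the relation $x\prec y$ (respectively, $x\le y$) holds when $x_j<y_j$ (resp., $x_j\le y_j$) for all~$j$. For real $r$ we put $r^+:=\max(r,0)$. The dimension $d\ge2$ is fixed, and $G$ is a standard Gumbel random variable.

Let $X^{(1)},X^{(2)},\dots$ be independent random vectors in $\R^d$ with independent Exponential$(1)$ coordinates. Bai, Devroye, Hwang, and Tsai~\cite{BDHT} observed that nearly all maxima of the first $n$ vectors lie in a thin strip around the hyperplane $x_+=\L n$. Fill and Naiman~\cite{FN} asked exactly where the record frontier begins and ends. For its leading edge they obtained a limit law and sharp almost sure boundaries from the work of Kiefer~\cite{Kiefer}. The trailing edge is harder, and was studied further in~\cite{FNS} and~\cite{Fill}. In this paper we determine its limit law and its almost sure boundaries.

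\subsection{Records, the frontier, and generators}

We use the terminology of~\cite{FN,FNgen,FNS}.

\begin{definition}
(a) The observation $X^{(k)}$, $k\le n$, is a \emph{current record} at time $n$ if there is no $i\le n$ with $X^{(k)}\prec X^{(i)}$. It \emph{sets a record} if it is a current record at time~$k$.

(b) The \emph{record-setting region} is
\[
\mathrm{RS}_n:=\{x\ge0:\ x\not\prec X^{(i)}\text{ for all }i\le n\}.
\]
Its boundary relative to $[0,\infty)^d$ is the \emph{frontier} $F_n$, and its minimal elements with respect to $\le$ are the \emph{generators}.

(c) We put $F_n^-:=\min\{x_+:x\in F_n\}$, and we let $\hF_n^-$ be the least coordinate-sum of a current record at time~$n$.
\end{definition}

The minimum $F_n^-$ is also the minimum of $x_+$ over $\mathrm{RS}_n$. It is therefore nondecreasing in $n$, and it is attained at a generator, the \emph{trailing point}.

\subsection{Earlier results; the main theorem}

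The following two theorems are the sharpest previous results known to us.

\begin{theorem}[Fill, Naiman, and Sun {\cite[Theorem~1.8]{FNS}}]\label{T:FNS}
We have
\[
F_n^-=\L n-\L_3n-\L(d-1)+O_p(\L_3n/\L_2n).
\]
Almost surely $\liminf\,(F_n^--\L n+\L_3n)\ge-\L d-\L2$ and, if $d\ge3$,
\[
\limsup\,(F_n^--\L n+\L_3n)\le-\L(d-2)+\L2.
\]
\end{theorem}

The same bounds are stated for $\hF^-$ in \cite[Theorem~1.11]{FNS}, with remainder $O_p(1/\L_2n)$. The case $d=2$ of the upper bound is left open in \cite[Remark~1.10]{FNS}. A limit law for $\hF_n^-$ was conjectured in~\cite{FNS} and has since been proved.

\begin{theorem}[Fill~\cite{Fill}]\label{T:Fill}
The Kolmogorov distance between the laws of
\[
(\L_2n)\bigl[\hF_n^--\L n+\L_3n+\L(d-1)\bigr]\quad\text{and}\quad\frac{\L((d-1)!)-G}{d-1}
\]
is $O((\L_2n)^{-1/2}\L_3n)$.
\end{theorem}

The optimal rate is left open in~\cite{Fill}.

We treat the two processes together. From now on,
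\[
\text{either}\quad (M_n,m)=(F_n^-,\,d)\qquad\text{or}\qquad (M_n,m)=(\hF_n^-,\,1),
\]
and $\sigma_n$ is the generator or current record at which $M_n$ is attained. The integer $m$ is the number of observations needed to determine such a point. For $t,b,\beta>0$ define
\begin{equation}\label{Lambda}
\Psi(\beta):=\int_\beta^\infty z^{m-1}e^{-z}\dd z,\qquad
\Lambda(t,b):=\frac{b^{d-1}}{(d-1)!}\,\Psi(te^{-b}).
\end{equation}
For large $n$, let $\alpha_n\sim(d-1)\L_2n$ be the largest solution of
\[
\alpha-(m-1)\L\alpha=(d-1)\L_2n-\L((d-1)!),
\]
and put $Z_n:=\alpha_n(\L n-\L\alpha_n-M_n)$.

\begin{theorem}\label{T:main}
Let $d\ge2$. In parts {\rm(b)} and {\rm(c)}, let $(b_n)$ be any positive, ultimately nondecreasing sequence, and put $\Lambda_n:=\Lambda(n,b_n)$.
\medskip

{\rm(a1)~\underline{Typical behavior of $M$}:}
\[
\sup_{x\in\R}\bigl|\P(Z_n\le x)-\P(G\le x)\bigr|=\Theta\Bigl(\frac1{\L_2n}\Bigr).
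\]
No other centering and scaling of $-M_n$ gives an error of smaller order.
\medskip

{\rm(a2)~\underline{Typical location}:} $(Z_n,\sigma_n/M_n)\Lcto(G,U)$, where $U$ is independent of $G$ and uniform on the simplex $\{x\ge0:x_+=1\}$.
\medskip

{\rm(b)~\underline{Top boundaries for $M$}:} $\P(M_n\ge b_n\io)$ equals $0$ if the series
\begin{equation}\label{topseries}
\sum_n\frac{\L_2n}{n}\,(1+\Lambda_n)\,e^{-\Lambda_n}
\end{equation}
converges, and equals $1$ if it diverges.
\medskip

{\rm(c)~\underline{Bottom boundaries for $M$}:} $\P(M_n\le b_n\io)$ equals $0$ if the series
\begin{equation}\label{botseries}
\sum_n\frac{\L_2n}{n}\,\Lambda_n
\end{equation}
converges, and equals $1$ if it diverges.
\end{theorem}

Here are some explicit consequences.

\begin{corollary}\label{C:main}
Let $d\ge2$.
\medskip

{\rm(a)~\underline{Typical behavior}:} We have
\[
(\L_2n)\bigl[F_n^--\L n+\L_3n+\L(d-1)\bigr]+\L_3n\Lcto\frac{\L((d-1)!)-G}{d-1}-\L(d-1).
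\]
The Kolmogorov distance in Theorem~\ref{T:Fill} is $\Theta(1/\L_2n)$.
\medskip

{\rm(b)~\underline{Almost sure behavior}:} Almost surely,
\[
\limsup\,(M_n-\L n+\L_3n)=-\L(d-1),\qquad\liminf\,(M_n-\L n+\L_3n)=-\L d.
\]
More precisely, almost surely
\begin{align}
\liminf\bigl[ne^{-M_n}-(d-1)\L_2n-(m-2)\L_3n\bigr]&=\L\frac{(d-1)^{m-1}}{(d-1)!},\label{fine1}\\
\limsup\frac{ne^{-M_n}-d\L_2n}{\L_3n}&=m+1.\label{fine2}
\end{align}
\end{corollary}

Thus the remainder $\L_3n/\L_2n$ in Theorem~\ref{T:FNS} is of the correct order, but it is a deterministic shift; the random fluctuations are of order $1/\L_2n$.

\begin{remark}
For $F^-$, Theorem~\ref{T:main} decides every boundary $b_n\to\infty$, monotone or not. Indeed, because $F^-$ is nondecreasing, one may replace $b_n$ by $\min_{k\ge n}b_k$ in~(b) and by $\max_{k\le n}b_k$ in~(c) without changing the events.
\end{remark}

\begin{remark}
The process $\hF^-$ is \emph{not} monotone. If $d=2$ and the current records are $(1,5)$ and $(5,1)$, then the observation $(2,2)$ lowers it from $6$ to~$4$. Monotonicity of $\hF^-$ is invoked in the proof of Theorem~1.11(b) in the February 2024 version of~\cite{FNS}. We do not use it, and Corollary~\ref{C:main}(b) confirms the conclusion of that theorem.
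\end{remark}

\begin{remark}
Several ideas used here come from earlier work. First-moment counts of generators and of low current records are the basis of~\cite{FNS}. Poissonization followed by restriction to a slab, which makes the dependence local, is used in~\cite{BDHT,Fill}. The last section of~\cite{Fill} speculates about the location of the lowest current record.

The event $\{F_n^->b\}$ says that the simplex $\{x\ge0:x_+=b\}$ is covered by the sets $\{x:x\prec X^{(i)}\}$. The Gumbel limit for $F_n^-$ is therefore of the kind found by Janson~\cite{Janson} for random coverings, and the limit alone can presumably be derived from his results. The rate and the series tests need the finer estimates proved below.

Parts (b) and (c) are analogues of the laws of Devroye~\cite{Dev81,Dev82} and Deheuvels~\cite{Deh} for maximal spacings. Part~(b), and the use of a subsequence adapted to the boundary in its proof, are modeled on the Robbins--Siegmund criterion for univariate maxima in the general form due to Klass~\cite{Klass84,Klass85}.
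\end{remark}

\subsection{Outline of paper}

Section~\ref{S:witness} introduces a Poissonized model and states that generators or records with unusually small coordinate-sum are usually isolated; the proof of that fact is in Appendix~\ref{A:cluster}. In Section~\ref{S:blocks} we deduce that $\P(M_n>b)$ is within a constant factor of $e^{-\Lambda(n,b)}$, even when this is as small as a power of $1/\L n$, and we prove companion bounds for two epochs. Theorem~\ref{T:main}(a1)--(a2) is proved in Section~\ref{S:typical}, and the remaining results in Section~\ref{S:as}.

\medskip
{\bf More notation:\ }The letters $C$ and $c$ denote positive constants that depend only on $d$ and may change from line to line. Times are always assumed large. A quantity is \emph{negligible} at time $t$ if it is $O((\L t)^{-K})$ for every fixed~$K$. We write $O_g:=\{x:g\prec x\}$ and $\pi(x):=(x_1,\dots,x_{d-1})$, and $|D|$ is the volume of~$D$.

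\section{Witnesses in the Poissonized model}\label{S:witness}

In this section we set up the point process whose lowest point gives $M_n$.

\subsection{The function $\Lambda$}

The continuous function $\Lambda(t,b)$ is strictly decreasing in $t$, and it increases strictly from $0$ to $\infty$ in~$b$. We have
\begin{equation}\label{Psiasy}
\Psi(\beta)=(1+O(1/\beta))\,\beta^{m-1}e^{-\beta}\quad\text{as }\beta\to\infty.
\end{equation}
For $x\ge0$, the identity $\Psi(\beta+x)=e^{-x}\int_\beta^\infty(z+x)^{m-1}e^{-z}\dd z$ gives
\begin{equation}\label{Psishift}
e^{-x}\Psi(\beta)\le\Psi(\beta+x)\le e^{-x/2}\Psi(\beta),
\end{equation}
where the second inequality requires $\beta\ge2d$. Consequently, for $s\le t$,
\begin{equation}\label{timeshift}
\Lambda(s,b)\exp\bigl[-(t-s)e^{-b}\bigr]\le\Lambda(t,b)\le\Lambda(s,b)\exp\bigl[-\tfrac12se^{-b}\L(t/s)\bigr],
\end{equation}
where the second inequality requires $se^{-b}\ge2d$.

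Call the pair $(t,b)$ \emph{admissible} if
\[
(\L t)^{-3}\le\Lambda(t,b)\le4\L_2t.
\]
By \eqref{Psiasy} and monotonicity in $b$, an admissible pair satisfies
\begin{equation}\label{adm}
\tfrac12\L_2t\le te^{-b}\le(d+3)\L_2t,\qquad\text{and so}\qquad b=\L t-O(\L_3t).
\end{equation}

\subsection{Witnesses and their expected number}

Let $S\subset(0,\infty)^d$ be finite. If $m=1$, the \emph{witnesses} of $S$ are the points $g\in S$ with $S\cap O_g=\emptyset$. If $m=d$, they are the minimal elements of the up-set $\{g\ge0:S\cap O_g=\emptyset\}$. A point $g$ of this up-set is minimal exactly when no single positive coordinate can be decreased slightly without leaving the set. This means that
\begin{equation}\label{char}
\text{for each $j$ with $g_j>0$, some $x\in S$ has $x_j=g_j$ and $x_i>g_i$ for all $i\ne j$}
\end{equation}
(compare \cite[Section~5]{FNS}). For either value of $m$, whether $g$ is a witness depends only on the points $x\in S$ with $x\ge g$. A witness $g\succ0$ is called \emph{interior}.

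Let $\W_n$ be the set of witnesses of $\{X^{(1)},\dots,X^{(n)}\}$, so that $M_n=\min\{g_+:g\in\W_n\}$. Each $g_+$ is a sum of distinct coordinates of observations, so $M_n$ has a continuous distribution.

Now let $X^{(i)}$ arrive at the $i$th point of an independent unit-rate Poisson process on $(0,\infty)$. The pairs (observation, arrival time) form a Poisson process $\Pi$ with intensity $e^{-x_+}\dd x\dd t$. Let $\W(t)$ be the set of witnesses of the observations that have arrived by time $t$, and put $M(t):=\min\{g_+:g\in\W(t)\}$, with $\min\emptyset:=\infty$.

For $g\succ0$, let $\P^{g,t}$ be the law of the following configuration. Delete from $\Pi$ all points in $O_g\times[0,t]$, and add $m$ points whose arrival times are uniform on $[0,t]$. If $m=1$, the added point is at $g$. If $m=d$, the added points are at $g+\xi^{(j)}$ for $1\le j\le d$, where $\xi^{(j)}_j=0$ and the $\xi^{(j)}_i$ with $i\ne j$ are Exponential$(1)$. All these variables and $\Pi$ are independent.

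The multivariate Mecke equation \cite[Theorem~4.4]{LP} expresses the expectation of a sum over $m$-tuples of distinct Poisson points as an integral, against the $m$th power of the intensity, with the $m$ points adjoined to the process. Combined with \eqref{char}, it gives, for $f\ge0$,
\begin{equation}\label{Mecke}
\E\sum_{g\in\W(t),\ g\succ0}f(g,\Pi)=\int_{g\succ0}\E^{g,t}f(g,\cdot)\,\nu_t(\mathrm dg),
\end{equation}
where
\[
\nu_t(\mathrm dg):=z^me^{-z}\dd g,\qquad z=te^{-g_+}.
\]
Here each of the $m$ determining points contributes a factor $z$, and $e^{-z}$ is the probability that $O_g$ is empty at time~$t$.

\begin{lemma}\label{L:mean}
Suppose $b\ge1$ and $te^{-b}\ge1$. The expected number of $g\in\W(t)$ with $g_+\le b$ is at most $\Lambda(t,b)$ for interior $g$, and at most $C\Lambda(t,b)/b$ for the other~$g$.
\end{lemma}

\begin{proof}
With $z=te^{-a}$, the first expectation is $\int_0^b\frac{a^{d-1}}{(d-1)!}z^me^{-z}\dd a\le\Lambda(t,b)$. The second vanishes unless $m=d$. In that case the same use of the Mecke equation, for witnesses with $k$ positive coordinates, shows that it equals
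\[
e^{-t}+\sum_{k=1}^{d-1}\binom dk\int_0^b\frac{a^{k-1}}{(k-1)!}\,z^ke^{-z}\dd a\le Cb^{d-2}\Psi(te^{-b}).\qedhere
\]
\end{proof}

\subsection{Truncation and de-Poissonization}

Put $w(t):=(\L_2t)^2$. Among the observations that have arrived by time $t$, keep those with $x_+\le\L t+w(t)$. Let $\tW(t)$ consist of the witnesses $g$ of this reduced set that satisfy $g_+>\L t-w(t)$. Whether $g\in\tW(t)$ is determined by the points of $\Pi$ whose positions $x$ satisfy
\begin{equation}\label{local}
x\ge g,\qquad|x_+-\L t|\le w(t),\qquad\|x-g\|_1\le2w(t).
\end{equation}
A tilde on an event will mean that each $\W(\cdot)$ in its definition is replaced by $\tW(\cdot)$.

\begin{lemma}\label{L:approx}
The probabilities $\P(\tW(t)\ne\W(t))$ and $\P(\W_n\ne\W(n))$ are negligible.
\end{lemma}

\begin{proof}
Write $w=w(t)$. By Lemma~\ref{L:mean}, the first probability is at most
\[
t\P(X^{(1)}_+>\L t+w)+C\Lambda(t,\L t-w)\le C(\L t)^{d-1}\bigl[e^{-w}+\Psi(e^w)\bigr].
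\]
For the second, the number of arrivals by time $n$ is within $n^{2/3}$ of $n$ except with probability $n^{-1/3}$. The witness set changes only when a record is set, and $X^{(i)}$ sets a record with probability
\[
\int e^{-x_+}(1-e^{-x_+})^{i-1}\dd x=O\bigl((\L i)^{d-1}/i\bigr).
\]
So the second probability is $O(n^{-1/3}(\L n)^{d-1})$.
\end{proof}

\subsection{Low witnesses are isolated}

Given $g$ and a set $D\subset\R^{d-1}$, let
\[
B(s,a,D):=\{\text{some }y\in\W(s)\setminus\{g\}\text{ has }y_+\le a\text{ and }\pi(y)\in D\}.
\]
The following lemma is proved in Appendix~\ref{A:cluster}.

\begin{lemma}\label{L:cluster}
Let $(s,a)$ be admissible, let $t\ge s$, and let $D$ be a cube of side at least~$1$. Let $g\succ0$ satisfy $g_+\ge a-1$. Put $\beta:=se^{-a}$, $u:=(a-g_+)^+$, and $h:=(g_+-a)^+$. Then
\[
\P^{g,t}(B(s,a,D))\le C(1+\beta u)^{d+1}\Bigl(\frac1\beta+1-\frac st\Bigr)e^{-\beta h/4}+Ce^{-\beta/3}+C|D|\Psi(\beta).
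\]
\end{lemma}

\section{Bounds for one and two epochs via independent blocks}\label{S:blocks}

In this section we turn Lemma~\ref{L:cluster} into estimates for the laws of $M(t)$ and of $(M(s),M(t))$. See Propositions~\ref{P:one} and~\ref{P:two} for the results. We cut the slab into large independent blocks separated by thin corridors.

\subsection{The blocks}

Fix $t$, and write $\ell:=\L t$, $w:=w(t)$, and $R:=\ell^{1/2}$. Tile $[0,\infty)^{d-1}$ by cubes $Q$ of side $R$. Call $Q$ \emph{good} if the coordinate-sum is at most $\ell-R$ throughout $Q$. Let $Q^\circ$ be the concentric open cube of side $R-4w$. The good cubes cover all points with coordinate-sum at most $\ell-dR$, so
\[
V:=\sum_{Q\text{ good}}|Q^\circ|=\frac{\ell^{d-1}}{(d-1)!}\bigl(1+O(\ell^{-1/3})\bigr).
\]
For good $Q$ and $\ell-R\le a'\le a$, the set
\[
Q(a',a]:=\{x:\pi(x)\in Q^\circ,\ a'<x_+\le a\}
\]
lies in $(0,\infty)^d$, and
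\begin{equation}\label{mass}
\nu_s(Q(a',a])=|Q^\circ|\bigl[\Psi(se^{-a})-\Psi(se^{-a'})\bigr].
\end{equation}
By \eqref{local}, for $s\le t$ the set $\tW(s)\cap Q(a',a]$ is determined by the points of $\Pi$ that project into $Q$. These sets are therefore independent for different good cubes.

For good $Q$ define
\[
A_Q(s,a):=\{\W(s)\cap Q(a-1,a]\ne\emptyset\}.
\]
Sums and products over $Q$ range over good cubes unless we say otherwise. Only $O(\ell^d)$ cubes will ever be involved, so adding or removing tildes changes a sum of probabilities by a negligible amount.

\begin{lemma}\label{L:blocks}
Let $(s,a)$ be admissible, with $0\le\L(t/s)\le3w$. Then
\begin{gather}
R^{d-1}\Psi(se^{-a})\le C\ell^{-1/3},\label{b1}\\
\sum_Q\nu_s(Q(a-1,a])=\Lambda(s,a)\bigl(1+O(\ell^{-1/6})\bigr),\label{b2}\\
\sum_Q\int_{Q(a-1,a]}\P^{g,s}(B(s,a,Q))\,\nu_s(\mathrm dg)\le C\,\frac{\Lambda(s,a)}{\L_2t},\label{b3}\\
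\sum_Q\P(A_Q(s,a))=\Lambda(s,a)\bigl(1+O(1/\L_2t)\bigr).\label{b4}
\end{gather}
\end{lemma}

\begin{proof}
Put $\beta=se^{-a}$. By \eqref{adm}, $|a-\ell|\le4w$ and $\beta\ge\frac13\L_2t$. The left side of \eqref{b1} is at most $C\ell^{-(d-1)/2}\Lambda(s,a)$, which proves \eqref{b1}. Equation \eqref{b2} follows from \eqref{mass}, since $\Psi(e\beta)\le e^{-\beta/2}\Psi(\beta)$ by \eqref{Psishift}.

By Lemma~\ref{L:cluster} and \eqref{b1}, the integrand in \eqref{b3} is at most $C(1+\beta u)^{d+1}/\beta$, where $u=a-g_+\in[0,1)$. Also $z=\beta e^u$ lies between $\beta+\beta u$ and $e\beta$. Hence the left side of \eqref{b3} is at most
\[
\frac{CV}\beta\int_0^1\beta^me^{-\beta-\beta u}(1+\beta u)^{d+1}\dd u\le CV\beta^{m-2}e^{-\beta}\le\frac{C\Lambda(s,a)}\beta.
\]

Finally, $\P(A_Q(s,a))$ is at most the expected number of witnesses in $Q(a-1,a]$. It is at least the expected number of those for which $B(s,a,Q)$ fails, because there is at most one such witness. So \eqref{b4} follows from \eqref{Mecke}, \eqref{b2}, and \eqref{b3}.
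\end{proof}

\subsection{One epoch}

\begin{proposition}[\underline{Void probability}]\label{P:one}
Uniformly over admissible $(t,b)$,
\begin{equation}\label{one}
\P(M(t)>b)=\exp\Bigl[-\Lambda(t,b)\Bigl(1+O\Bigl(\frac1{\L_2t}\Bigr)\Bigr)\Bigr].
\end{equation}
The same holds for $M_n$ when $t=n$. Moreover, if $m=1$ and $s\le t$, then
\begin{equation}\label{persist}
\P\bigl(\text{no }g\in\W(s)\cap\W(t)\text{ has }g_+\le b\bigr)\le C\exp\bigl[-(s/t)\Lambda(t,b)\bigr].
\end{equation}
\end{proposition}

Since $\Lambda(t,b)\le4\L_2t$, \eqref{one} implies that $\P(M(t)>b)=\Theta(e^{-\Lambda(t,b)})$.

\begin{proof}
Write $\Lambda=\Lambda(t,b)$ and $A_Q=A_Q(t,b)$. Because $\Lambda\ge\ell^{-3}$ and $e^{-\Lambda}\ge\ell^{-4}$, negligible errors in either the probability or the exponent can be absorbed into the right side of \eqref{one}. In particular, the statement for $M_n$ follows from \eqref{one} and Lemma~\ref{L:approx}.

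By \eqref{b1}, $\P(\tA_Q)\le C\ell^{-1/3}$. So independence and \eqref{b4} give
\[
p:=\P\Bigl(\bigcap_Q\tA_Q^{\,c}\Bigr)=\prod_Q\bigl(1-\P(\tA_Q)\bigr)=\exp\bigl[-\Lambda(1+O(1/\L_2t))\bigr].
\]
This proves the upper bound in \eqref{one}.

For the lower bound, let $Q'$ be any cube, good or not. Let $A'_{Q'}$ be the event that some $g\in\W(t)$ with $g_+\le b$ and $\pi(g)\in Q'$ lies outside $\bigcup_QQ(b-1,b]$. By Lemma~\ref{L:mean} and \eqref{b2},
\begin{equation}\label{corridor}
\sum_{Q'}\P(A'_{Q'})\le C\Lambda\ell^{-1/6}=o(1).
\end{equation}
The event $\tA'_{Q'}$ is independent of the family of those $\tA_Q$ for which $Q$ neither equals nor touches $Q'$. This family omits at most $3^{d-1}$ factors of the product $p$, and each factor is $1-o(1)$. Hence
\[
\P\Bigl(\tA'_{Q'}\cap\bigcap_Q\tA_Q^{\,c}\Bigr)\le2p\,\P(\tA'_{Q'}).
\]
If none of the events $A_Q$ and $A'_{Q'}$ occurs, then $M(t)>b$. Up to a negligible error, therefore, $\P(M(t)>b)\ge p\,(1-C\Lambda\ell^{-1/6})$. This completes the proof of \eqref{one}.

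For \eqref{persist}, let $A^*_Q$ be the event that $\W(t)\cap Q(b-1,b]$ contains a point that arrived by time $s$. Such a point also belongs to $\W(s)$. Given the positions of the points present at time $t$, their arrival times are independent and uniform on $[0,t]$, so $\P(A^*_Q)\ge(s/t)\P(A_Q)$. The events $\tA^*_Q$ are independent, and \eqref{b4} gives the result.
\end{proof}

\subsection{Two epochs}

\begin{proposition}[\underline{Joint bounds}]\label{P:two}
Let $(s,a)$ and $(t,b)$ be admissible, with $a\le b$ and $0\le\delta:=\L(t/s)\le3w(t)$. Put $\lambda:=\Lambda(s,a)$ and $\lambda':=\Lambda(t,b)$. Then
\begin{align}
\P(M(s)>a,\ M(t)>b)&\le C\exp\bigl[-\lambda-\lambda'+\Lambda(t,a)\bigr],\label{twotop}\\
\P(M(s)\le a,\ M(t)\le b)&\le C\lambda\lambda'+C(\lambda+\lambda')\bigl[e^{-c\delta\L_2t}+(\L t)^{-c}\bigr].\label{twobot}
\end{align}
\end{proposition}

\begin{proof}
Put $\beta=se^{-a}\ge\frac13\L_2t$. Since $te^{-a-\delta/2}=\beta e^{\delta/2}$, Lemma~\ref{L:mean} and \eqref{Psishift} give
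\begin{equation}\label{lowmass}
\nu_t\{g\succ0:g_+\le a+\delta/2\}\le\Lambda(t,a+\delta/2)\le C\lambda e^{-\beta\delta/4}.
\end{equation}

To prove \eqref{twotop}, put $a':=\max(a,b-1)$, and let $H_Q$ be the event that either $A_Q(s,a)$ occurs or $\W(t)$ meets $Q(a',b]$. Counting isolated witnesses as in the proof of \eqref{b4}, we find
\begin{multline*}
\P(H_Q)\ge\P(A_Q(s,a))\\
+\int_{Q(a',b]}\bigl[1-\P^{g,t}(B(t,b,Q))-\P^{g,t}(B(s,a,Q))\bigr]\,\nu_t(\mathrm dg).
\end{multline*}
We sum over $Q$, recalling that $\Lambda(t,a)\le\lambda'$ and that $\lambda$ and $\lambda'$ are $O(\L_2t)$. By \eqref{b4}, the first terms sum to $\lambda+O(1)$. By \eqref{mass} and \eqref{b2}, the masses $\nu_t(Q(a',b])$ sum to at least $\lambda'-\Lambda(t,a)-C$. By \eqref{b3}, the terms involving $B(t,b,Q)$ contribute $O(1)$.

For the remaining terms, put $h=g_+-a>0$. Lemma~\ref{L:cluster} and \eqref{b1} give
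\[
\P^{g,t}(B(s,a,Q))\le C/\beta+C\delta e^{-\beta h/4}.
\]
Splitting at $h=\delta/2$ and using \eqref{lowmass}, we bound their contribution by
\[
C\lambda'/\beta+C\lambda'\delta e^{-\beta\delta/8}+C\lambda\delta e^{-\beta\delta/4}\le C(\lambda+\lambda')/\beta\le C.
\]
Thus $\sum_Q\P(H_Q)\ge\lambda+\lambda'-\Lambda(t,a)-C$. The events $\widetilde H_Q$ are independent, and no $H_Q$ occurs if $M(s)>a$ and $M(t)>b$. This gives \eqref{twotop} up to a negligible error, which is absorbed because the exponential in \eqref{twotop} is at least $\ell^{-8}$.

For \eqref{twobot}, we bound the expected number of $g\in\W(t)$ with $g_+\le b$ on the event $\{M(s)\le a\}$. Non-interior $g$ contribute at most $C\lambda'/\ell$, by Lemma~\ref{L:mean}. Interior $g$ with $g_+\le a+\delta/2$ contribute at most \eqref{lowmass}. For the other $g$, the event $\{M(s)\le a\}$ is $B(s,a,[0,a]^{d-1})$. By \eqref{Mecke} and Lemma~\ref{L:cluster}, these contribute at most
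\[
C\lambda'\bigl(e^{-\beta\delta/8}+e^{-\beta/3}+\lambda\bigr).
\]
Adding the three bounds gives \eqref{twobot}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}: typical behavior}\label{S:typical}

\begin{proof}[Proof of Theorem~\ref{T:main}\rm(a1)]
Write $\alpha=\alpha_n$ and $\Phi(x):=\exp(-e^{-x})$. For $|x|\le\L_3n$, put $b:=\L n-\L\alpha-x/\alpha$. Then $\P(Z_n\le x)=\P(M_n>b)$ and $ne^{-b}=\alpha e^{x/\alpha}$. By \eqref{Psiasy} and the definition of $\alpha$,
\[
\L\Lambda(n,b)=\alpha-\alpha e^{x/\alpha}+\frac{(m-1)x}\alpha+O\Bigl(\frac1\alpha\Bigr)=-x+o(1)
\]
uniformly in this range. So $(n,b)$ is admissible, and Proposition~\ref{P:one} gives
\begin{equation}\label{Hn}
H_n(x):=\Phi^{-1}\bigl(\P(Z_n\le x)\bigr)=x+\frac{x^2-2(m-1)x}{2\alpha}+O\Bigl(\frac1\alpha\Bigr),
\end{equation}
again uniformly. The function $(1+x^2)\max_{|y-x|\le1}\Phi'(y)$ is bounded. Hence $\P(Z_n\le x)-\Phi(x)=O(1/\alpha)$ for $|x|\le\L_3n$. Both $\Phi(-\L_3n)$ and $1-\Phi(\L_3n)$ are $O(1/\alpha)$, so monotonicity extends this bound to all~$x$.

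For the lower bound, note that the constant in the remainder of \eqref{Hn} does not depend on $x$. We can therefore fix $x_0$ such that, for all large $n$,
\[
H_n(x_0)-2H_n(0)+H_n(-x_0)=\frac{x_0^2}\alpha+O\Bigl(\frac1\alpha\Bigr)\ge\frac1\alpha.
\]
An affine function has vanishing second differences. So every affine $f$ satisfies $|H_n(x)-f(x)|\ge1/(4\alpha)$ for some $x\in\{-x_0,0,x_0\}$. At these three points $H_n$ is bounded, and $\Phi'$ is bounded away from zero on compact sets. Thus
\[
\sup_x|\P(Z_n\le x)-\Phi(f(x))|\ge c/\alpha
\]
for every increasing affine $f$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\rm(a2)]
Take $t=n$, and choose $b$ so that $\Lambda(n,b)=\L_2n$. For good $Q$, let $\mu_Q$ be the least coordinate-sum in $\tW(n)\cap Q(b-1,b]$. The $\mu_Q$ are independent and have no atoms except at $\infty$. They are identically distributed, because translations parallel to the hyperplane $x_+=0$ preserve the intensity in the regions \eqref{local} that determine them. So, given a finite value of $\min_Q\mu_Q$, the minimizing cube $Q^*$ is uniformly distributed over the good cubes.

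By Lemma~\ref{L:approx}, \eqref{one}, and \eqref{corridor}, with probability tending to $1$ we have $M_n=\min_Q\mu_Q$ and $\pi(\sigma_n)\in Q^*$. After division by $\L n$, the good cubes have diameters tending to $0$ and fill the simplex $\{v\in[0,\infty)^{d-1}:v_1+\dots+v_{d-1}\le1\}$ up to volume $o(1)$. Since $M_n/\L n\to1$ in probability, the result follows from~(a1).
\end{proof}

\section{Proof of Theorem~\ref{T:main}: almost sure behavior}\label{S:as}

In this section we prove the two series tests and then the corollary. Since $M_n$ is a symmetric function of the first $n$ observations, the events in (b) and~(c) have probability $0$ or $1$ by the Hewitt--Savage law. In the divergent cases it therefore suffices to prove that the probability is positive.

\subsection{A Borel--Cantelli lemma along subsequences}

We shall use integer sequences $(n_k)$, with $n_1$ large, that satisfy
\begin{equation}\label{spacing}
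n_{k+1}/n_k\ge1+c\kappa_k^{-2},\qquad\text{where }\kappa_k:=\L_2n_k.
\end{equation}
Only $O((\L i)^2)$ indices $k$ have $\L n_k\in[i,i+1)$, so negligible quantities are summable along $(n_k)$. Call a pair $j<k$ \emph{near} if $\L(n_k/n_j)\le3w(n_k)$. Each index $k$ belongs to $O(\kappa_k^4)$ near pairs. If $j<k$ is near, then $\L n_i\sim\L n_k$ and $\kappa_i\sim\kappa_k$, uniformly for $j\le i\le k$.

\begin{lemma}\label{L:BC}
Assume \eqref{spacing}. Let $I_k\subset(-\infty,\infty]$ be intervals, and put $E_k:=\{M(n_k)\in I_k\}$ and $S_K:=\sum_{k\le K}\P(E_k)$. If $S_K\to\infty$ and
\begin{equation}\label{nearsum}
\sum_{j<k\le K\ \mathrm{near}}\P(E_j\cap E_k)=O(S_K^2),
\end{equation}
then $\P(M_{n_k}\in I_k\io)>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:approx}, replacing each $E_k$ by $\widetilde E_k$ changes $S_K$ and the sum in \eqref{nearsum} by $O(1)$. If $j<k$ is not near, then $\widetilde E_j$ and $\widetilde E_k$ depend on disjoint slabs by \eqref{local}, and so they are independent. Thus $\sum_{j,k\le K}\P(\widetilde E_j\cap\widetilde E_k)=O(S_K^2)$. The Kochen--Stone lemma~\cite{KS}, which applies to any events whose probabilities have infinite sum, gives
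\[
\P(\widetilde E_k\io)\ge\limsup_{K\to\infty}\frac{\bigl(\sum_{k\le K}\P(\widetilde E_k)\bigr)^2}{\sum_{j,k\le K}\P(\widetilde E_j\cap\widetilde E_k)}>0.
\]
By Lemma~\ref{L:approx} again, almost surely $\tW(n_k)=\W_{n_k}$ for all large~$k$.
\end{proof}

\subsection{Top boundaries}

\begin{proof}[Proof of Theorem~\ref{T:main}\rm(b)]
Note that $(1+x)e^{-x}$ is decreasing for $x\ge0$.

\smallskip\noindent\emph{Step 1: The case $\liminf\Lambda_n<\infty$.}
Choose $K\ge1$ such that $\Lambda_n\le K$ for infinitely many $n$. For such $n$, choose $b\ge b_n$ with $\Lambda(n,b)=K$. Then $\P(M_n\ge b_n)\ge e^{-K}-o(1)$ by Proposition~\ref{P:one}, so $\P(M_n\ge b_n\io)>0$. For $n(1-1/\L_2n)\le i\le n$, \eqref{timeshift} and \eqref{adm} give $\Lambda_i\le\Lambda(i,b)\le e^{d+3}K$. These indices $i$ contribute to \eqref{topseries} an amount bounded away from zero, so the series diverges.

\smallskip\noindent\emph{Step 2: Reduction to $\Lambda_n\le3\L_2n$.}
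From now on $\Lambda_n\to\infty$. Define $b_n^*$ by $\Lambda(n,b_n^*)=3\L_2n$. This sequence is increasing, and its series \eqref{topseries} converges. Suppose the test is known under the restriction $\Lambda_n\le3\L_2n$. Then $\P(M_n\ge b_n^*\io)=0$. Hence replacing $b_n$ by $\min(b_n,b_n^*)$ affects neither the crossing probability nor the convergence of the series. So we may impose the restriction, and then $(n,b_n)$ is admissible.

\smallskip\noindent\emph{Step 3: The subsequence.}
Define
\[
\lambda_k:=\Lambda_{n_k},\qquad n_{k+1}:=n_k+\Bigl\lceil\frac{n_k}{\lambda_k\kappa_k}\Bigr\rceil,
\]
with $n_1$ so large that all $\lambda_k$ are large. Condition \eqref{spacing} holds. By \eqref{timeshift} and \eqref{adm}, for $n_k\le n\le n_{k+1}$ we have
\begin{equation}\label{forward}
\Lambda_n\ge\Lambda(n_{k+1},b_{n_k})\ge\lambda_ke^{-C/\lambda_k}\ge\lambda_k-C.
\end{equation}
So the indices in $(n_k,n_{k+1}]$ contribute at most $Ce^{-\lambda_k}$ to \eqref{topseries}.

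By \eqref{forward}, $\lambda_{k+1}\ge\lambda_k/2$. Hence $(n_k,n_{k+1}]$ contains every $n$ with
\[
n_{k+1}\Bigl(1-\frac1{4\lambda_{k+1}\kappa_{k+1}}\Bigr)\le n\le n_{k+1}.
\]
For these $n$, \eqref{timeshift} gives $\Lambda_n\le\Lambda(n,b_{n_{k+1}})\le\lambda_{k+1}+C$. So the contribution of $(n_k,n_{k+1}]$ is at least $ce^{-\lambda_{k+1}}$. We conclude that \eqref{topseries} converges if and only if $\sum_ke^{-\lambda_k}$ does.

\smallskip\noindent\emph{Step 4: Convergence.}
Suppose that $M_n\ge b_n$ for some $n\in[n_k,n_{k+1}]$. Then, almost surely, $M_n>b_{n_k}$. If $m=d$, this implies $M_{n_{k+1}}>b_{n_k}$. If $m=1$, it implies that no $g\in\W_{n_k}\cap\W_{n_{k+1}}$ has $g_+\le b_{n_k}$, because such a $g$ would belong to $\W_n$.

The pair $(n_{k+1},b_{n_k})$ is admissible, and $(n_k/n_{k+1})\Lambda(n_{k+1},b_{n_k})\ge\lambda_k-C$ by \eqref{forward}. By Proposition~\ref{P:one} and Lemma~\ref{L:approx}, in either case the probability is at most $Ce^{-\lambda_k}$ plus a negligible amount. If $\sum e^{-\lambda_k}<\infty$, the first Borel--Cantelli lemma gives $\P(M_n\ge b_n\io)=0$.

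\smallskip\noindent\emph{Step 5: Divergence.}
Suppose $\sum e^{-\lambda_k}=\infty$. Let $E_k:=\{M(n_k)>b_{n_k}\}$, so that $\P(E_k)=\Theta(e^{-\lambda_k})$. We verify \eqref{nearsum}. For a near pair $j<k$, put
\[
\lambda_{jk}:=\Lambda(n_k,b_{n_j}),\qquad\theta_{jk}:=\sum_{i=j}^{k-1}\frac1{\lambda_i}.
\]
Then $\kappa_k\L(n_k/n_j)=\Theta(\theta_{jk})$. By \eqref{twotop}, \eqref{timeshift}, and \eqref{adm},
\[
\P(E_j\cap E_k)\le Ce^{-\lambda_j-\lambda_k+\lambda_{jk}},\qquad\lambda_{jk}\le\lambda_je^{-c\theta_{jk}}.
\]
Each near pair falls in one of four classes.

(i) $\theta_{jk}>1$ and $\lambda_{jk}\le1$. Here $\P(E_j\cap E_k)\le C\P(E_j)\P(E_k)$, so these pairs contribute $O(S_K^2)$.

(ii) $\theta_{jk}>1$ and $\lambda_{jk}>1$. Here $\lambda_j>e^{c\theta_{jk}}$ and $\lambda_j-\lambda_{jk}\ge c\lambda_j$. Hence
\[
\P(E_j\cap E_k)\le C\P(E_k)\,\lambda_j^{-2}\le C\P(E_k)\,\lambda_j^{-1}e^{-c\theta_{jk}}.
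\]
For fixed $k$ we have $\sum_{j<k}\lambda_j^{-1}e^{-c\theta_{jk}}\le\int_0^\infty e^{-c\theta}\dd\theta$. So these pairs contribute $O(S_K)$.

(iii) $\theta_{jk}\le1$ and $\lambda_k\ge2\lambda_j$. Here
\[
\P(E_j\cap E_k)\le C\P(E_j)e^{-\lambda_k/2}\le C\P(E_j)/\lambda_k.
\]
For fixed $j$, the sum of $1/\lambda_k$ over $k>j$ with $\theta_{jk}\le1$ is at most $2$. So these pairs contribute $O(S_K)$.

(iv) $\theta_{jk}\le1$ and $\lambda_k<2\lambda_j$. For $j\le i\le k$, \eqref{timeshift} gives
\[
\lambda_i\le\Lambda(n_i,b_{n_k})\le\lambda_ke^{C\theta_{jk}}\le C\lambda_j.
\]
Therefore $\lambda_j-\lambda_{jk}\ge c\lambda_j\theta_{jk}\ge c(k-j)$, and $\P(E_j\cap E_k)\le C\P(E_k)e^{-c(k-j)}$. So these pairs contribute $O(S_K)$.

Thus \eqref{nearsum} holds, and Lemma~\ref{L:BC} completes the proof.
\end{proof}

\subsection{Bottom boundaries}

\begin{proof}[Proof of Theorem~\ref{T:main}\rm(c)]
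The sequence $\underline b_n:=\L n-\L((d+1)\L_2n)$ is ultimately increasing, and $\Lambda(n,\underline b_n)=\Theta((\L n)^{-2}(\L_2n)^{m-1})$. So its series \eqref{botseries} converges. As in Step~2 above, we may replace $b_n$ by $\max(b_n,\underline b_n)$. Then $ne^{-b_n}\le(d+1)\L_2n$ and $\Lambda_n\ge(\L n)^{-3}$.

Define $n_{k+1}:=n_k+\lceil n_k/\kappa_k\rceil$ and $\lambda_k:=\Lambda_{n_k}$. By \eqref{timeshift}, for $n_k\le n\le n_{k+1}$ we have
\[
c\lambda_k\le\Lambda(n_{k+1},b_{n_k})\le\Lambda_n\le\Lambda(n_k-1,b_{n_{k+1}})\le C\lambda_{k+1}.
\]
So \eqref{botseries} converges if and only if $\sum\lambda_k$ does.

Suppose $\sum\lambda_k<\infty$, and put $b=b_{n_{k+1}}$. We bound the probability that $M_n\le b$ for some $n\in[n_k,n_{k+1}]$. If $m=d$, it equals $\P(M_{n_k}\le b)$. By Lemmas~\ref{L:mean} and~\ref{L:approx}, this is at most $C\lambda_{k+1}$ plus a negligible amount. If $m=1$, the event requires some $i\le n_{k+1}$ with $X^{(i)}_+\le b$ and $X^{(i)}\not\prec X^{(j)}$ for all $j\le n_k$. Its probability is at most
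\[
n_{k+1}\int_{x\ge0,\ x_+\le b}e^{-x_+}(1-e^{-x_+})^{n_k-1}\dd x\le\frac{n_{k+1}}{n_k-1}\,\Lambda(n_k-1,b)\le C\lambda_{k+1}.
\]
In both cases the first Borel--Cantelli lemma gives $\P(M_n\le b_n\io)=0$.

Now suppose $\sum\lambda_k=\infty$. If $\limsup\lambda_k>0$, then Proposition~\ref{P:one} and monotonicity in $b$ give $\limsup\P(M_{n_k}\le b_{n_k})>0$, which suffices. Otherwise $\lambda_k\to0$. The pairs $(n_k,b_{n_k})$ are then admissible, and $E_k:=\{M(n_k)\le b_{n_k}\}$ satisfies $\P(E_k)\sim\lambda_k$ by \eqref{one}. For a near pair we have $\kappa_k\L(n_k/n_j)\ge c(k-j)$, so \eqref{twobot} gives
\[
\P(E_j\cap E_k)\le C\lambda_j\lambda_k+C(\lambda_j+\lambda_k)\bigl[e^{-c(k-j)}+(\L n_k)^{-c}\bigr].
\]
Each index $k$ belongs to $O(\kappa_k^4)$ near pairs, so the sum in \eqref{nearsum} is $O(S_K^2+S_K)$. Lemma~\ref{L:BC} completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{C:main}}

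\begin{proof}
(a) Put $A:=(d-1)\L_2n$ and $\gamma:=\L((d-1)!)$, and recall that $M_n=\L n-\L\alpha_n-Z_n/\alpha_n$. If $m=d$, then $\alpha_n=A+(d-1)\L A-\gamma+o(1)$. Therefore
\[
A\,(M_n-\L n+\L A)+(d-1)\L A=\gamma-Z_n+o_p(1),
\]
which is the first claim. If $m=1$, then $\alpha_n=A-\gamma$, and
\[
\gamma-A\,(M_n-\L n+\L A)=(1+O(1/A))\,Z_n+O(1/A)
\]
with deterministic error terms. Such a change of location and scale alters a Gumbel distribution function by $O(1/A)$. So the second claim follows from Theorem~\ref{T:main}(a1).

(b) We use the ultimately increasing boundaries $b_n=\L n-\L\beta_n$ for two choices of $\beta_n$, with a real parameter~$r$. First take
\[
\beta_n=(d-1)\L_2n+(m-2)\L_3n+\L\frac{(d-1)^{m-1}}{(d-1)!}+r.
\]
Then $\Lambda_n\sim e^{-r}\L_2n$ by \eqref{Psiasy}. So \eqref{topseries} converges for $r<0$ and diverges for $r>0$, which gives \eqref{fine1}.

Next take $\beta_n=d\L_2n+(m+r)\L_3n$. The terms of \eqref{botseries} are then of order $1/[n(\L n)(\L_2n)^r]$, so that series diverges exactly when $r\le1$. This gives \eqref{fine2}.

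It follows that $ne^{-M_n}/\L_2n$ almost surely has lower limit $d-1$ and upper limit $d$. Taking logarithms gives the first display in~(b).
\end{proof}

\appendix

\section{Proof of Lemma~\ref{L:cluster}}\label{A:cluster}

Call the points retained from $\Pi$ in the definition of $\P^{g,t}$ \emph{ordinary}. For $y\ge0$ put
\[
z=z(y):=se^{-y_+},\qquad\rho=\rho(y):=\sum_{j=1}^d(g_j-y_j)^+.
\]
The coordinatewise maximum of $y$ and $g$ has coordinate-sum $y_++\rho$. Hence the probability that $O_y$ contains no ordinary point at time $s$ is
\[
q(y):=\exp\bigl[-z(1-e^{-\rho})\bigr].
\]
We shall also use the identity
\begin{equation}\label{rhoid}
\rho(y)=g_+-y_++\sum_{j=1}^d(y_j-g_j)^+.
\end{equation}
It shows in particular that $\rho(y)\ge h$ whenever $y_+\le a$.

\smallskip\noindent\emph{Step 1: An integral.}
For $r\ge0$, let $J(r)$ be the integral of $z^mq(y)$ over
\[
Y_r:=\bigl\{y\ge0:\ y_+\le a+d/\beta,\ \ \pi(y)\in D+[0,1]^{d-1},\ \ \rho(y)\ge r-d/\beta\bigr\}.
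\]
We claim that
\begin{equation}\label{J}
J(r)\le C\beta^{m-d}(1+\beta u)^de^{-\beta r/4}+Ce^{-\beta/3}+C|D|\Psi(\beta).
\end{equation}
On $Y_r$ we have $z\ge\beta e^{-d/\beta}\ge\beta-d$. From \eqref{rhoid} and $g_+\ge a-1$ we also get
\[
z\le\beta e^{1+\rho},\qquad\|y-g\|_1=2\rho+y_+-g_+\le2\rho+u+d/\beta.
\]
We split $Y_r$ into three parts.

Where $\rho\le1$, we have $1-e^{-\rho}\ge\rho/2$. So the integrand is at most
\[
C\beta^me^{-\beta\rho/2}\le C\beta^me^{-\beta r/4}e^{-\beta\rho/4}.
\]
The part of $Y_r$ on which $i\le\beta\rho<i+1$ has volume at most $C\beta^{-d}(i+1+\beta u)^d$. Summing over integers $i\ge0$ gives the first term of \eqref{J}.

Where $1<\rho\le\L\beta$, the integrand is at most $(e\beta^2)^me^{-(\beta-d)/2}$. Since $u\le1$, the volume is at most $C(\L\beta)^d$. This gives the second term.

Where $\rho>\L\beta$, the integrand is at most $z^me^{-z(1-1/\beta)}$. In the coordinates $(\pi(y),y_+)$, the integral is at most
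\[
2^{d-1}|D|\int_{\beta-d}^\infty z^{m-1}e^{-z(1-1/\beta)}\dd z\le C|D|\Psi(\beta-d-1)\le C|D|\Psi(\beta),
\]
by \eqref{Psishift}. This proves \eqref{J}.

\smallskip\noindent\emph{Step 2: The case $m=1$.}
On $B(s,a,D)$ there is an ordinary point $y\in Y_h$, present at time $s$, such that $O_y$ contains no ordinary point at that time. By the Mecke equation, the expected number of such points is at most $J(h)$. Since $\beta^{1-d}\le1/\beta$, the lemma follows from \eqref{J}.

\smallskip\noindent\emph{Step 3: The case $m=d$.}
Let $\eta:=\min_{i\ne j}\xi_i^{(j)}$. This variable is exponential with rate $d(d-1)$, so its density is at most $d^2$. Put $r:=h+(\eta-u)^+$ if all $d$ added points arrive by time $s$, and $r:=h$ otherwise. The second alternative has probability at most $d(1-s/t)$.

We claim that every $y\in\W(s)\setminus\{g\}$ with $y_+\le a$ satisfies $\rho(y)\ge r$. Only the first alternative needs proof. The orthant $O_g$ is empty at time $s$, and $y\ne g$ is minimal among the points with an empty orthant. Hence $y_j<g_j$ for some~$j$. Since $y\not\prec g+\xi^{(j)}$, there is an $i\ne j$ with $y_i\ge g_i+\eta$. Now \eqref{rhoid} gives $\rho(y)\ge h-u+\eta$, and together with $\rho(y)\ge h$ this proves the claim.

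On $B(s,a,D)$, therefore, there is a cube $y+[0,1/\beta]^d\subset Y_r$ such that, for every $y'$ in this cube, $O_{y'}$ contains no ordinary point at time $s$. The variable $r$ is independent of the ordinary points. Condition on it, and apply Markov's inequality to the volume of the set of all such $y'\in Y_r$. Since $z\ge\beta/2$ on $Y_r$, we obtain
\[
\P^{g,t}(B(s,a,D)\mid r)\le\beta^d\int_{Y_r}q(y')\dd y'\le2^dJ(r).
\]
Finally,
\[
\E e^{-\beta r/4}\le e^{-\beta h/4}\Bigl[d^2\Bigl(u+\frac4\beta\Bigr)+d\Bigl(1-\frac st\Bigr)\Bigr].
\]
Taking expectations in \eqref{J} completes the proof.\qed

\end{document}
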